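\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\CU}{C_{\mathrm{ULDC}}}
\newcommand{\CS}{C_{\mathrm{SLDC}}}

\begin{document}
\title{On the Capacity and Length of Locally Decodable Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal locally decodable code stores $K$ source symbols of $L_w$ bits in $M$ coded symbols of $L_x$ bits, so that any coded symbol, together with $N-1$ suitable others, reveals any chosen source symbol. Sun and Jafar proved that the largest possible symbol rate $L_w/L_x$ is $C^*=N(1+1/N+\cdots+1/N^{K-1})^{-1}$, and that the shortest length with this capacity is $M=N^K$. Their length bound rests on a structural analysis of capacity achieving codes. A proof is given here that needs no such analysis. The entropy of a set of coded symbols is discounted by a constant per element. The discounted entropy is still subadditive, and a single recursion then yields both converse bounds, along with an explicit gap to $C^*$ for every $M<N^K$. The argument covers non-linear codes. It also gives the known results for perfectly smooth codes, and for the upload cost of private and repudiative information retrieval.
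\end{abstract}

\section{Introduction}
A locally decodable code (LDC) with locality $N$ encodes independent source symbols $W_1,\dots,W_K$ into $M$ coded symbols, and provides each $W_k$ with a family of decoding sets. A decoding set consists of $N$ coded symbols that determine $W_k$. The code is \emph{universal} (a ULDC) if each of the $K$ families covers all coded symbols, and \emph{perfectly smooth} (an SLDC) if each family covers them equally often. Its symbol rate is the size of a source symbol divided by the size of a coded symbol. For example, let $W_1=(a_1,\dots,a_4)$ and $W_2=(b_1,\dots,b_4)$ consist of independent uniform bits, and let
\begin{align*}
X_{11}&=(0,\ b_2,\ a_3,\ a_4+b_4), & X_{12}&=(b_1,\ 0,\ a_3+b_3,\ a_4),\\
X_{21}&=(a_1,\ a_2+b_2,\ 0,\ b_4), & X_{22}&=(a_1+b_1,\ a_2,\ b_3,\ 0).
\end{align*}
Either column of this $2\times2$ array determines $W_1$, and either row determines $W_2$. This is an SLDC with $N=K=2$, length $4$ and symbol rate $4/3$, taken from \cite{SJ} up to relabeling.

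The study of LDCs goes back to Katz and Trevisan \cite{KT}, and is closely tied to private information retrieval (PIR) \cite{CGKS}; see the survey \cite{Yek}. After determining the capacity of PIR \cite{SJPIR}, Sun and Jafar \cite{SJ} found the capacity $C^*$ of ULDCs and SLDCs, and showed that the minimum length at which it is reached is $N^K$. In particular, the example above is optimal in both respects.

The difficult part of \cite{SJ} is the bound $M\geq N^K$. Its proof develops an approach that Tian, Sun and Chen \cite{TSC} used for decomposable PIR schemes. The capacity bound is first proved along an $N$-ary tree of decoding sets. Its equality conditions, for various roots and orderings of the source symbols, give five properties of capacity achieving codes. These involve two relations between coded symbols, called same information and distinct information, of which the first is shown to be transitive. Finally, the relations are followed along paths in the tree to show that no two leaves coincide. We are not aware of another proof in the literature.

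In this paper we obtain the length bound from the same recursion as the capacity bound. The idea is to replace the entropy of a set $T$ of coded symbols by
\begin{align*}
H(T\mid W_1,\dots,W_k)-c|T|.
\end{align*}
For small $c$ and $k<K$ this function is non-negative and submodular, and hence subadditive. Subadditivity is all that the recursion requires, and the outcome is
\begin{align}
N^KL_x-(1+N+\cdots+N^{K-1})L_w\ \geq\ c\,(N^K-M).\label{eq:intro}
\end{align}
With $c=0$ this is the capacity bound, and with $c>0$ it is the length bound. The proof takes about a page (Section \ref{sec:converse}). It uses one ordering of the source symbols, examines no equality conditions, and never has to show that two coded symbols are distinct. It also gives somewhat more. Capacity is defined as a supremum, and the length argument of \cite{SJ} is written for codes whose rate is exactly $C^*$. Inequality \eqref{eq:intro} shows directly that shorter codes cannot even approach $C^*$.

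Several ingredients come from earlier work. For $c=0$ our recursion is in essence that of \cite[Section 4]{SJ}, which descends from the PIR converse of \cite{SJPIR}. Subtracting a modular function from a submodular one, and minimizing over supersets, are standard operations in polymatroid theory \cite{Edmonds}, \cite[Chapter 44]{Schrijver}. Merging sets of coded symbols one source symbol at a time is also a known way to bound the length of linear two-query LDCs; see, e.g., \cite[Lemma 2.9]{BCG}. The code in Section \ref{sec:ach} is that of \cite[Section 6]{SJ}, whose building block appears in \cite{TSC}. We only index it so that it can be checked in a few lines. The contribution of this paper is the converse. No result from these references is assumed in the proofs.

{\it Notation: We write $[a:b]$ for the set of integers from $a$ to $b$, and $W_{[1:k]}$ for $(W_1,\dots,W_k)$, which is empty when $k=0$. For a set $T$ of random variables, $H(T)$ is their joint entropy, and $H(\emptyset)=0$. For real $x$, $x^+=\max\{x,0\}$.}

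\section{Problem Statement and Preliminaries}
The model is that of \cite{SJ}. Throughout, $N$ and $K$ are positive integers and all random variables are discrete.

\subsection{Locally Decodable Codes (LDC)}
\begin{definition}[LDC]
Let $W_1,\dots,W_K$ be independent source symbols with common entropy $L_w\in(0,\infty)$. An LDC of length $M$ and locality $N$ consists of
\begin{enumerate}
\item a set $\mathcal{X}=\{X_1,\dots,X_M\}$ of coded symbols, told apart by their indices, each of which is a function of $W_{[1:K]}$ with entropy $L_x$;
\item for each $k\in[1:K]$, a non-empty family $\mathcal{S}_k$ of decoding sets $S\subseteq\mathcal{X}$, each satisfying $|S|=N$ and $H(W_k\mid S)=0$.
\end{enumerate}
\end{definition}

\begin{definition}[ULDC and SLDC]
An LDC is universal if, for each $k$, every coded symbol lies in some member of $\mathcal{S}_k$. It is perfectly smooth if, for each $k$, all coded symbols lie in equally many members of $\mathcal{S}_k$.
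\end{definition}
Since the families $\mathcal{S}_k$ are non-empty, perfect smoothness implies universality.

\begin{definition}[Symbol Rate and Capacity]
The symbol rate is $R_s=L_w/L_x$. Its suprema over ULDCs and over SLDCs with given parameters are denoted by $\CU(N,K,M)$ and $\CS(N,K,M)$, and are taken to be $0$ if there is no such code.
\end{definition}

\subsection{Information Retrieval (PIR$_{\max}$ and RIR$_{\max}$)}
This subsection is needed only for the corollaries.

\begin{definition}[RIR$_{\max}$ and PIR$_{\max}$]
A retrieval scheme with $N$ databases is an LDC with a partition $\mathcal{X}=\mathcal{X}^{[1]}\cup\cdots\cup\mathcal{X}^{[N]}$ such that every decoding set has exactly one element in each part. The $M_n$ elements of $\mathcal{X}^{[n]}$ are the possible answers of Database $n$, whose upload cost is $\log M_n$. The rate of the scheme is $R_s/N$, and the capacity of a class of schemes is the supremum of their rates.

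The scheme is repudiative (RIR$_{\max}$) if the LDC is universal. It is private (PIR$_{\max}$) if each $\mathcal{S}_k$ carries a probability distribution such that, for each $n$, the index of the answer selected from $\mathcal{X}^{[n]}$ has the same distribution for all $k$.
\end{definition}

\begin{observation}\label{obs}
Deleting the decoding sets and answers that have probability zero turns a PIR$_{\max}$ scheme into an RIR$_{\max}$ scheme with the same rate and no larger upload costs.
\end{observation}
Indeed, an answer that has positive probability for one $k$ has positive probability for every $k$.

\section{Main Results}
Define
\begin{align*}
\sigma=1+N+\cdots+N^{K-1},\qquad C^*=N\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}.
\end{align*}
Since $N^K=(N-1)\sigma+1$, we have
\begin{align}
C^*=\frac{N^K}{\sigma}=N-1+\frac1\sigma.\label{eq:cstar}
\end{align}
Theorems \ref{thm:cap} and \ref{thm:len} and their corollaries are the results of Sun and Jafar \cite{SJ} that we reprove.

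\subsection{Capacity Results}
\begin{theorem}\label{thm:cap}
$\max_{M}\CU(N,K,M)=C^*$.
\end{theorem}
\begin{corollary}\label{cor:capS}
$\max_{M}\CS(N,K,M)=C^*$.
\end{corollary}
\begin{corollary}\label{cor:capIR}
RIR$_{\max}$ and PIR$_{\max}$ both have capacity $C^*/N$.
\end{corollary}

\subsection{Code Length and Upload Cost Results}
\begin{theorem}\label{thm:len}
$\min\{M\mid \CU(N,K,M)=C^*\}=N^K$.
\end{theorem}
\begin{corollary}\label{cor:lenS}
$\min\{M\mid \CS(N,K,M)=C^*\}=N^K$.
\end{corollary}
\begin{corollary}\label{cor:upload}
For both RIR$_{\max}$ and PIR$_{\max}$, achieving capacity requires an upload cost of at least $(K-1)\log N$ at each database, and this cost suffices.
\end{corollary}

Both converses are contained in the following bound, which appears to be new.

\begin{theorem}\label{thm:trade}
Every ULDC satisfies
\begin{align}
R_s\leq N-1+\frac{1}{\sigma+t},\qquad\text{where } t=\left(\frac{N^K}{M}-1\right)^+.\label{eq:trade}
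\end{align}
\end{theorem}

By \eqref{eq:cstar}, the bound \eqref{eq:trade} equals $C^*$ when $M\geq N^K$. When $M<N^K$ it is a strictly smaller number that depends only on $N,K,M$. Theorem \ref{thm:trade} is proved in Section \ref{sec:converse}, and Section \ref{sec:ach} exhibits an SLDC of length $N^K$ and symbol rate exactly $C^*$. As SLDCs are universal, these two sections together prove Theorems \ref{thm:cap} and \ref{thm:len} and Corollaries \ref{cor:capS} and \ref{cor:lenS}. The other two corollaries are proved in Section \ref{sec:pir}.

\section{Proof of Theorems \ref{thm:cap}, \ref{thm:len} and \ref{thm:trade}: Converse}\label{sec:converse}
Fix a ULDC. Let $\mu=(L_w-(N-1)L_x)^+$, and fix a number $c$ with $0\leq c\leq\mu/M$. For $T\subseteq\mathcal{X}$ and $k\in[0:K]$, define the discounted entropy
\begin{align}
f_k(T)=H(T\mid W_{[1:k]})-c|T|.\label{eq:f}
\end{align}

\begin{lemma}[Subadditivity]\label{lem:sub}
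If $k<K$, then $f_k(A\cup B)\leq f_k(A)+f_k(B)$ for all $A,B\subseteq\mathcal{X}$.
\end{lemma}
\begin{proof}
Any coded symbol $X$ lies in some $S\in\mathcal{S}_K$. Since $W_K$ is independent of $W_{[1:k]}$ and is determined by $S$,
\begin{align*}
L_w=H(W_K\mid W_{[1:k]})\leq H(S\mid W_{[1:k]})\leq H(X\mid W_{[1:k]})+(N-1)L_x.
\end{align*}
Hence every non-empty $T$ satisfies $H(T\mid W_{[1:k]})\geq\mu\geq c|T|$. As $f_k(\emptyset)=0$, the function $f_k$ is non-negative. Conditional entropy is submodular, and $|A|+|B|=|A\cup B|+|A\cap B|$, so
\begin{align*}
f_k(A)+f_k(B)\geq f_k(A\cup B)+f_k(A\cap B)\geq f_k(A\cup B),
\end{align*}
as claimed.
\end{proof}

Let $h_k$ be the least number such that every coded symbol lies in a set $T$ with $f_k(T)\leq h_k$, that is,
\begin{align*}
h_k=\max_{X\in\mathcal{X}}\ \min_{T:\,X\in T\subseteq\mathcal{X}}f_k(T).
\end{align*}

\begin{lemma}[Recursion]\label{lem:rec}
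$h_k\leq Nh_{k-1}-L_w$ for all $k\in[1:K]$.
\end{lemma}
\begin{proof}
Given a coded symbol $X$, take a decoding set $\{Y_1,\dots,Y_N\}\in\mathcal{S}_k$ that contains it. Choose sets $T_i\ni Y_i$ with $f_{k-1}(T_i)\leq h_{k-1}$, and let $T=T_1\cup\cdots\cup T_N$. Then $T$ contains $X$ and determines $W_k$. By the chain rule and the independence of the source symbols,
\begin{align*}
H(T\mid W_{[1:k-1]})=H(W_k,T\mid W_{[1:k-1]})=L_w+H(T\mid W_{[1:k]}).
\end{align*}
Therefore, by Lemma \ref{lem:sub},
\begin{align*}
f_k(T)=f_{k-1}(T)-L_w\leq\sum_{i=1}^Nf_{k-1}(T_i)-L_w\leq Nh_{k-1}-L_w,
\end{align*}
as required.
\end{proof}

Singletons show that $h_0\leq L_x-c$, and non-negativity of entropy shows that $h_K\geq-cM$. Applying Lemma \ref{lem:rec} $K$ times gives
\begin{align}
-cM\ \leq\ h_K\ \leq\ N^K(L_x-c)-\sigma L_w,\label{eq:key}
\end{align}
which is \eqref{eq:intro}. Take $c=0$ if $M\geq N^K$, and $c=\mu/M$ otherwise. In both cases $c(N^K-M)=t\mu$, so
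\begin{align}
N^KL_x-\sigma L_w\ \geq\ t\mu\ \geq\ t\,\bigl(L_w-(N-1)L_x\bigr).\label{eq:last}
\end{align}
Solving for $L_w/L_x$ and using $N^K=(N-1)\sigma+1$, we obtain
\begin{align*}
R_s\leq\frac{N^K+(N-1)t}{\sigma+t}=N-1+\frac1{\sigma+t}.
\end{align*}
This proves Theorem \ref{thm:trade}, and with it both converses. \qed

\medskip
{\it Remark: Unrolled, the recursion merges $N^K$ singletons into one set. The singletons collect a total discount of $cN^K$, while their union can claim at most $cM$. The difference must appear as slack in the capacity bound. A positive discount is available exactly when $R_s>N-1$, and $C^*$ lies above this threshold.}

\section{Proof of Theorems \ref{thm:cap} and \ref{thm:len}: Achievability}\label{sec:ach}
If $N=1$, the single coded symbol $(W_1,\dots,W_K)$ is an SLDC of rate $1/K=C^*$. For $N\geq2$ we use the code of \cite{SJ}, whose case $N=K=2$ is the example in the introduction.

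For each point $z$ of the grid $G=[1:N]^K$, let $A_z$ be a $K\times N$ matrix over $\mathbb{F}_2$ with $A_z(k,z_k)=0$ for all $k$. All other entries of all these matrices are independent uniform bits. Let $W_k$ consist of the $k$-th rows of the matrices, so that the source symbols are independent and $L_w=N^K(N-1)$. There is one coded symbol for each $p\in G$, namely
\begin{align*}
X_p=\bigl(X_p(z)\bigr)_{z\in G},\qquad X_p(z)=\sum_{j=1}^KA_z(j,p_j).
\end{align*}
The decoding sets of $W_k$ are the lines in direction $k$, i.e., the sets $\{X_{p^1},\dots,X_{p^N}\}$, where $p^i$ is $p$ with its $k$-th coordinate replaced by $i$.

{\it Correctness.} For all $z$ and $i$, we have $X_{p^i}(z)-X_{p^{z_k}}(z)=A_z(k,i)-A_z(k,z_k)=A_z(k,i)$. So each line in direction $k$ determines $W_k$.

{\it Smoothness.} The lines in any one direction partition the grid.

{\it Rate.} The bit $X_p(p)$ is zero. For $z\neq p$, the sum $X_p(z)$ contains a free entry of $A_z$, so it is uniform. Different $z$ use independent matrices. Thus $L_x=N^K-1=(N-1)\sigma$, and the code has length $N^K$ and rate $N^K/\sigma=C^*$. \qed

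\section{Proof of Corollaries \ref{cor:capIR} and \ref{cor:upload}}\label{sec:pir}
For achievability, take the code of Section \ref{sec:ach}; the case $N=1$ is immediate. For $N\geq2$, assign $X_p$ to Database $n$ when $p_1+\cdots+p_K\equiv n\pmod N$. Each database has $N^{K-1}$ answers, exactly one on each line in direction $k$. A uniformly chosen line therefore selects a uniformly distributed answer index at each database, whatever $k$ is. The scheme is both private and repudiative, with rate $C^*/N$ and upload cost $(K-1)\log N$ per database.

For the converse, Observation \ref{obs} lets us consider only RIR$_{\max}$ schemes. These are ULDCs, so Theorem \ref{thm:trade} bounds their rate by $C^*/N$, which proves Corollary \ref{cor:capIR}.

For the upload cost, suppose that $M_n<N^{K-1}$ for some $n$. We discount only the answers of Database $n$: set $c=\mu/M_n$ and replace $c|T|$ in \eqref{eq:f} by $c|T\cap\mathcal{X}^{[n]}|$. This discount is again additive over the elements of $T$, independent of $k$, and at most $\mu$. Nothing else about it was used in Lemmas \ref{lem:sub} and \ref{lem:rec}, so both still hold. Every answer lies in some $S\in\mathcal{S}_1$, which contains exactly one answer of Database $n$ and satisfies $H(S\mid W_1)=H(S)-L_w$. Hence $h_1\leq NL_x-L_w-c$. Applying Lemma \ref{lem:rec} $K-1$ times gives
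\begin{align*}
-cM_n\ \leq\ h_K\ \leq\ N^KL_x-\sigma L_w-cN^{K-1}.
\end{align*}
Thus \eqref{eq:last} holds with $t=N^{K-1}/M_n-1>0$. As before, $R_s\leq N-1+1/(\sigma+t)<C^*$, so the rate of the scheme is bounded away from capacity. \qed

\section{Discussion}
The capacity bound and the length bound for universal LDCs are one inequality, \eqref{eq:key}, read at two values of the discount. Concentrating the discount on a single database gives the upload cost bound as well. The structural properties of capacity achieving codes found in \cite{SJ,TSC} remain of independent interest, but none of these bounds depends on them.

We do not claim that the gap to capacity is optimal. For example, for $N=2$, $K=3$ and three answers per database, Section \ref{sec:pir} bounds the PIR$_{\max}$ rate by $25/44$. This is below the capacity $4/7$, but the exact value is $1/2$ \cite{SJPIR}. Also, the discount vanishes when $R_s\leq N-1$, so the method gives no length bound in that range. The question raised in \cite{SJ}, of which symbol rates permit polynomial length, is not settled here.

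\end{document}
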